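# Slowly rotating black holes with time-dependent hair in Horndeski gravity: second order and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the slow-rotation expansion of stealth black holes, whose scalar field grows linearly in time, beyond first order in shift- and reflection-symmetric Horndeski theories. We reduce the stationary polar perturbations to a single master equation. Under explicit conditions on the couplings, we prove that a regular, asymptotically flat solution exists at every order in the spin and is fixed by the mass and angular momentum. Frame dragging agrees with general relativity at first order, but the agreement ends at second order. For a class of theories that includes the nonminimal derivative coupling to the Einstein tensor, we give the second-order solution in closed form. It is not circular, and the $r^{-3}$ quadrupole field of the Kerr metric is replaced by a power law whose exponent depends on the coupling.

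## I. Introduction

In general relativity (GR) the mass $M$ and angular momentum $J$ of a stationary vacuum black hole (BH) determine all of its multipole moments. The first nontrivial relation, $Q=-J^2/M$ for the quadrupole, is a central target of strong-field tests of gravity [1]. To interpret such tests we need to know how it can fail in other theories.

We consider the part of Horndeski gravity [2] that is invariant under $\phi\to\phi+\text{const}$ and $\phi\to-\phi$:

$$S=\int d^4x\sqrt{-g}\left\{G_2+G_4\,{}^{(4)}\!R+G_{4X}\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\right]\right\}.\tag{1}$$

Here $G_2$ and $G_4$ are smooth functions of $X=-\partial_\mu\phi\,\partial^\mu\phi/2$. Two special cases will be useful:

1. GR has $G_2=0$ and constant $G_4$.
2. The nonminimal derivative coupling $\zeta\,{}^{(4)}\!R+\beta G^{\mu\nu}\phi_\mu\phi_\nu$ has $G_2=0$ and $G_4=\zeta+\beta X$.

Hui and Nicolis [3] showed that shift symmetry excludes static spherical hair, apart from the Gauss-Bonnet exception of Ref. [4]. Babichev and Charmousis [5] avoided this conclusion by taking $\phi=qt+\psi(r)$. They found a "stealth" Schwarzschild BH with a nontrivial scalar field, which Kobayashi and Tanahashi [6] generalized to the action (1).

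Maselli, Silva, Minamitsuji and Berti [7] added rotation at first order in the Hartle-Thorne scheme [8]. They found the same frame dragging as in GR (see also [9]), expected differences at second order, and left that problem open. Candan, Noui and Langlois [10] have since integrated the first-order equation in all degenerate higher-order theories.

Less is known beyond first order. For time-independent scalars, the monopole charge of a circular BH vanishes at any spin [11]. Exact stealth Kerr solutions [12,13] and their disformal images [14] have constant $X$ and require tuned couplings. The nonminimal derivative coupling does not satisfy the tuning. Rotating hairy BHs have also been computed numerically in cubic Galileon theory [15]; see also [16]. Linear perturbations of stealth BHs were studied in [17,18]. To our knowledge, the rotating counterpart of the Babichev-Charmousis BH has not been found beyond first order.

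Does this counterpart exist, and can it be distinguished from Kerr? We answer both questions in the affirmative within the slow-rotation expansion. The solution exists and is unique at every order. When $G_{2XX}$ vanishes on the background, its quadrupole field generally decays with a noninteger power of $r$. For the nonminimal derivative coupling this gives $Q=0$ at order $J^2$.

Section II derives the master equation. Section III solves the second-order problem, and Sec. IV treats all orders. We conclude in Sec. V. The linearized field equations are collected in the Appendix.

## II. The equations of motion

Let $\mathcal G=G_4-2XG_{4X}$. As is required for an asymptotically flat stealth BH [6], we assume that $G_2=G_{2X}=0$ at some $X_0=q^2/2>0$. We also assume $G_4>0$ and $\mathcal G>0$ there. Define the following constants, evaluated at $X_0$:

$$c_T^2=\frac{G_4}{\mathcal G},\qquad \kappa=\frac{4X_0^2\,(G_{4X}^2+G_4G_{4XX})}{\mathcal G^2},\qquad m=\frac{4X_0^2c_T^2G_{2XX}}{\mathcal G}.\tag{2}$$

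The first is the squared speed of gravitational waves. The combination in $\kappa$ also controls the perturbations studied in [18]. For the nonminimal derivative coupling, $m=0$ and $\kappa=(c_T^2-1)^2$. Unless stated otherwise we take $\kappa\ne0,1$, and we write

$$w=1-\kappa,\qquad \epsilon=\frac{\kappa}{w},\qquad \sigma=-\frac{m}{4\kappa w}.$$

We use the scalar field as time coordinate, $\phi=qT/c_T$, so that

$$ds^2=-N^2dT^2+h_{ij}(dx^i-V^idT)(dx^j-V^jdT),\qquad X=\frac{X_0}{c_T^2N^2}.\tag{3}$$

This ansatz does not assume circularity. No equation is lost, because the scalar equation follows from the metric equations when $\partial_\mu\phi\neq0$.

In this gauge the Lagrangian is $N\sqrt h\,[G_2+G_4R+\mathcal G(\mathcal K_{ij}\mathcal K^{ij}-\mathcal K^2)]$, where $R$ and $\mathcal K_{ij}$ are the scalar and extrinsic curvatures of the slices [19]. Let $Z$ be the value of $\sqrt{G_4\mathcal G}$ at $X_0$, and set

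$$n=\frac{NG_4}{Z},\qquad W(n)=\frac{NZ}{\mathcal G},\qquad U(n)=\frac{NG_2}{Z},\qquad K_{ij}=\frac{(\partial_T+\pounds_V)h_{ij}}{2W}.$$

The Lagrangian becomes

$$Z\sqrt h\,(W\mathcal T+nR+U),\qquad \mathcal T=K_{ij}K^{ij}-K^2 .\tag{4}$$

We have $N\,dN=W\,dn$ and $(G_4\mathcal G)_X=-2X(G_{4X}^2+G_4G_{4XX})$. At $X=X_0$ it follows that $n=W=1$, $W'=w$, $U=U'=0$ and $U''=m$.

Varying $n$, $V^i$ and $h_{ij}$, and reversing the trace of the last equation, we obtain for stationary fields

$$\begin{aligned}
\mathcal H&\equiv R-W'\mathcal T+U'=0,\\
\mathcal C_i&\equiv\nabla_j(K^j{}_i-K\delta^j_i)=0,\\
\mathcal E^i{}_j&\equiv \pounds_VK^i{}_j+WKK^i{}_j-\nabla^i\nabla_jn+nR^i{}_j-\tfrac14(nR-W\mathcal T-U)\delta^i_j=0 .
\end{aligned}\tag{5}$$

Invariance under spatial diffeomorphisms gives the identity

$$\nabla_j(\mathcal E^j{}_i-\mathcal E\,\delta^j_i)=(\pounds_V+WK)\,\mathcal C_i-\tfrac12\mathcal H\,\partial_in .\tag{6}$$

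The stealth BH is the solution

$$h_{ij}=\delta_{ij},\qquad n=1,\qquad V=-v\,\partial_r,\qquad v^2=y\equiv r_s/r .\tag{7}$$

With $t=T/c_T$, this is the Schwarzschild metric in Painlevé-Gullstrand coordinates, with $2M=c_T^2r_s$. The coordinates are regular at the horizon for light, $r=2M$, and at the horizon for gravitational waves, $r=r_s$.

### A. Boundary conditions

Set $r_c=0$ if $\sigma\ge0$ and $r_c=|\sigma|^{-1/2}$ if $\sigma<0$. We assume $r_s>r_c$. Let $D=r\,d/dr$, and let $\mathcal F_s$ be the space of smooth functions on $r>r_c$ with $D^kf=O(r^{-s})$ at infinity for every $k\geq0$. For $\gamma>-s$ the operator $D-\gamma$ is invertible on $\mathcal F_s$, by integration from infinity. We use this fact repeatedly.

A perturbation of (7) is *admissible* if, in Cartesian components and with all angular derivatives,

$$\delta h_{ij},\ \delta n\in\mathcal F_{5/2},\qquad \delta V^i\in\mathcal F_2 .$$

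Admissible perturbations are smooth across $r_s$. They leave $M$ and the asymptotic value of $X$ unchanged.

### B. The master equation

Let $Y$ be a spherical harmonic of degree $\ell$, and put $\lambda=\ell(\ell+1)$ and $\mu=\lambda-2$. Write $Y_A=\partial_AY$, with angular indices raised by the unit-sphere metric. A change of spatial coordinates brings a polar perturbation to the form

$$\begin{gathered}
h=(1+2aY)\,dr^2+r^2(1+2cY)\,d\Omega^2,\qquad n=1+\nu Y,\\
V^r=-v(1+bY),\qquad V^A=\frac{u}{rv}\,Y^A .
\end{gathered}\tag{8}$$

It is admissible if $a,c,\nu,u,yb\in\mathcal F_{5/2}$. Introduce

$$\chi=Dc-a,\qquad \rho=\mu c-2\chi,\qquad e=b+(D+\tfrac12)\frac uy,\qquad p=(D+2)u+\nu-\frac{ye}{2}.\tag{9}$$

The Appendix shows that five combinations of the linearized equations (5) are

$$\begin{aligned}
L_1&=\lambda e+4D(\chi+c-w\nu),\\
L_2&=(2D-1)(e+2a)+4\chi-2w\nu,\\
L_3&=(2D-1)p+2\chi-\nu,\\
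L_4&=(D+\kappa)\rho-\lambda\chi+2wD\nu-w\lambda p-2\kappa w\sigma r^2\nu,\\
L_5&=(D+1)u+\nu+a .
\end{aligned}\tag{10}$$

We show in Sec. IV that the other equations follow from these. Eliminating $e$ and $p$ gives

$$\begin{aligned}
I_1&\equiv\tfrac12\left[\lambda L_2-(2D-1)L_1\right]=w(4D^2-2D-\lambda)\nu+(2D-1)(D\rho-\lambda\chi)+2\lambda\chi,\\
I_2&\equiv\kappa^{-1}\left[(2D-1)L_4+w\lambda L_3-I_1\right]=(2D-1)(\rho-2w\sigma r^2\nu)-2\lambda\chi .
\end{aligned}\tag{11}$$

Take $\ell\ge2$ and suppose that $L_1=\dots=L_4=0$. Since $2D-1$ is invertible, we can define a potential $\Phi$ by the first relation below. Then $I_1=I_2=0$ determines $\rho$ and $\chi$, $L_1=0$ determines $e$, and $L_3=0$ determines $p$:

$$\begin{aligned}
\nu&=-\frac{3\lambda\mu}{w}(2D-1)\Phi,\\
\rho&=\lambda\mu\,[\,2\Xi+(2D-3)\xi\,],\qquad \chi=\mu(2D-1)(\Xi+D\xi),\\
a&=(4D^2+2D+\mu)\,\Xi+D(4D^2+2D-2\lambda-2)\,\xi,\\
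e&=-8D(D-1)\Psi,\qquad p=-\frac{3\lambda\mu}{w}\Phi-2\mu(\Xi+D\xi).
\end{aligned}\tag{12}$$

Here $c=(\rho+2\chi)/\mu$, and

$$\begin{gathered}
\Xi=(4D^2-2D-\lambda)\Phi,\qquad \xi=2\sigma r^2(2D-1)\Phi,\\
\Psi=\mathcal S\Phi+(D+\tfrac32)\xi,\qquad \mathcal S=(2D+1)^2+2\mu .
\end{gathered}\tag{13}$$

The expression for $e$ uses $(2D+1)(4D^2-2D-\lambda)+3\mu(2D-1)=2(D-1)\mathcal S$.

The definitions of $p$ and $L_5$ are together equivalent to

$$u=p+a+\frac{ye}{2}-L_5,\qquad (D+2)L_5=(D+1)\Big(p+a+\frac{ye}{2}\Big)+\nu+a .\tag{14}$$

Substitute (12) into the second relation, and use $D\circ y=y(D-1)$ together with

$$(4D^2+10D+6-\lambda)(4D^2-2D-\lambda)=4(D^2+D-\lambda)\mathcal S+9\lambda\mu .$$

The result is the master equation

$$4D\,\mathcal L\Phi=(D+2)L_5,\qquad \mathcal L\Phi\equiv\big[r(r-r_s)\Psi'\big]'-\lambda\Psi-\tfrac94\epsilon\lambda\mu\,\Phi ,\tag{15}$$

where a prime now denotes $d/dr$.

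Admissibility means $\Phi\in\mathcal F_{5/2}$ when $\sigma=0$. When $\sigma\neq0$, the equation $L_4=0$ forces $r^2\nu\in\mathcal F_{5/2}$, so it means $\Phi\in\mathcal F_{9/2}$.

### C. Regular solutions

We consider two sets of hypotheses:

- **(A)** $m=0$ and $-8\le\kappa<1$, with $\kappa\neq0$.
- **(B)** $m\ne0$, $\kappa\ne0,1$, and $r_s>r_c$ lies outside a countable set defined below.

For the nonminimal derivative coupling, (A) holds whenever $0<c_T^2<2$ and $c_T\ne1$.

**Lemma.** *Under (A) or (B), for each $\ell\ge2$ and each $s\in\mathcal F_{5/2}$, the equation $\mathcal L\Phi=s$ has exactly one admissible solution.*

*Proof.* We examine the two singular points in turn, and then connect them.

1. *Infinity.* This is a regular singular point. Under (A),

$$\mathcal Ly^k=P(k)\,y^k-k^2\big[(2k-1)^2+2\mu\big]y^{k+1},$$

$$P(k)=(z-\lambda)(4z+2\lambda-3)-\tfrac94\epsilon\lambda\mu,\qquad z=k^2-k.\tag{16}$$

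Since $\epsilon\ge-8/9$, we have $P\le-\lambda<0$ at $z=0$ and $P\le45-17\lambda/2<0$ at $z=15/4$. Thus $P$ has one root with $z<0$ and one with $z>15/4$. The four roots $k_i$ are $\Delta_\ell>5/2$, $1-\Delta_\ell$, and a pair with real parts between 0 and 1.

Under (B), set $x=1/(\sigma r_s^2)>-1$ and $\Phi=xy^2\Theta$, so that we require $\Theta\in\mathcal F_{5/2}$. Then

$$\Psi=(2D+3)(2D-5)\Theta+x\,\mathcal S(y^2\Theta),\tag{17}$$

and the exponents in $\Theta\sim y^k$ are $\ell+1$, $-\ell$, $3/2$ and $-5/2$.

In both cases exactly one exponent exceeds $5/2$, and none has real part $5/2$. Variation of constants therefore gives a solution on $r>r_s$ with the required decay. It is unique up to multiples of one homogeneous solution $\Phi_h$.

2. *The horizon.* Put $\Pi=r(r-r_s)\Psi'$, so that $\Pi'=\lambda\Psi+\frac94\epsilon\lambda\mu\Phi+s$. If $\Pi(r_s)=0$, then $r\Psi'$ is the average of $\Pi'$ between $r_s$ and $r$. Also, (13) is a second-order equation for $\Phi$ with leading coefficient $4(1+\sigma r^2)\ne0$. Together these form a Volterra system. It has a unique smooth solution on both sides of $r_s$ for any values of $\Phi$, $\Phi'$ and $\Psi$ at $r_s$.

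The smooth solutions thus have codimension one. If $\Phi_h$ is singular at $r_s$, exactly one multiple of it makes the solution of step 1 smooth. That solution extends to all $r>r_c$, where there is no other singular point.

3. *$\Phi_h$ is singular.* Under (A), define

$$f(k)=\frac{\Gamma(k)^2\,\big|\Gamma\big(k-\tfrac12+i\sqrt{\mu/2}\big)\big|^2}{\prod_{i=1}^4\Gamma(k+1-k_i)},\qquad F_\gamma(y)=\sum_{l=0}^\infty f(\gamma+l)\,y^{\gamma+l}.\tag{18}$$

The recurrence of the gamma function and (16) give $\mathcal LF_\gamma=P(\gamma)f(\gamma)y^\gamma$. Hence $\Phi_h=F_{\Delta_\ell}$. Since $\sum k_i=2$, Stirling's formula gives $f(k)=k^{-3}[1+O(1/k)]$. Consequently

$$\mathcal SF_\gamma=-4\ln(1-y)+O(1)\qquad(y\to1)\tag{19}$$

for every $\gamma>0$, and $\Phi_h$ is singular.

Under (B), normalize the homogeneous solution by $\Theta=y^{\ell+1}(1+\dots)$. This solution, and the coefficient of its singular part at $r_s$, are analytic in $x\in(-1,\infty)$. At $x=0$, $\Psi$ is a nonzero multiple of the Legendre function $Q_\ell(2r/r_s-1)$, which is singular. The coefficient therefore has only isolated zeros. The corresponding values of $r_s$, for all $\ell$, form the countable set excluded in (B). ∎

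## III. Second order in rotation

At first order the only perturbation is

$$V^\varphi=\frac{2J}{c_Tr^3},\tag{20}$$

as follows from the axial equations (A4). In terms of $t$, the frame-dragging function is $2J/r^3$. This is the result of [7], in coordinates like those of [20].

To find the second-order sources, we insert (7) and (20) into the exact equations (5). The only new orthonormal component of $K_{ij}$ is $\varsigma=K_{\hat r\hat\varphi}=-3J\sin\theta/(c_Tr^3)$. It gives $\mathcal T=2\varsigma^2$, and it contributes $\mathrm{diag}(2\varsigma^2,0,-2\varsigma^2)$ to $\pounds_VK^i{}_j$. The residuals are

$$\mathcal C_i=0,\qquad \mathcal H=-2w\varsigma^2,\qquad \mathcal E^i{}_j=\varsigma^2\,\mathrm{diag}\big(\tfrac52,\tfrac12,-\tfrac32\big).\tag{21}$$

Write $j=J^2/(c_T^2r^4)$, so that $r^2\varsigma^2=6j\,(1-P_2)$, where $P_2=P_2(\cos\theta)$. We now use (A3) to cancel these residuals.

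For $\ell=0$ we need $L_1=L_4=0$ and $L_6=3j$, with $L_6$ defined in (A3). Equations (A5) give $a=\nu=0$ and $b=-j/y$.

For $\ell=2$ we take $Y=P_2$, whose trace-free Hessian has $Y^\theta{}_\theta=\frac32\sin^2\theta$. We need $L_1=\dots=L_4=0$ and $L_5=6j$. Hence (12) applies with $\lambda=6$ and $\mu=4$, and (15) becomes

$$\big[r(r-r_s)\Psi'\big]'-6\Psi-54\epsilon\,\Phi=\tfrac34\,j .\tag{22}$$

Equations (9), (12) and (14) then give every metric component. The norm of the stationary Killing vector, $g_{tt}=c_T^2(V_iV^i-N^2)$, is

$$g_{tt}=-1+\frac{2M}{r}+c_T^2\left\{\frac{2j}{3}+\Big[4D(D-1)\Psi+72\epsilon\Phi+y\Big(2a+\frac{3e}{2}\Big)-\frac{26j}{3}\Big]P_2\right\}.\tag{23}$$

We define $Q$, when it exists, through the asymptotic term $2QP_2/r^3$ in $g_{tt}$.

### Case 1: general relativity

As a check, set $\epsilon=\sigma=0$ and $c_T=1$. The regular solution is

$$\Psi=-\frac{j}{12y},\qquad \Phi=\frac{\Psi}{33},\qquad a=1224\,\Phi,\qquad c=-72\,\Phi,\qquad e=-3168\,\Phi .$$

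This gives $Q=-J^2/M$. Moreover, the $P_2$ coefficient of $g_{tt}$ plus $yc$, which is invariant under radial shifts, equals $-4j/y-8j/3$. This is exactly its value for Kerr in the Hartle-Thorne form [8].

More generally, when $\kappa=0$ and $n=1$, Eqs. (5) are the vacuum Einstein equations with unit lapse. This is the tuned case, in which the known disformed Kerr metric [14] is an exact solution.

### Case 2: $G_{2XX}=0$

Assume (A). For $\ell=2$, the largest root of (16) is

$$\Delta=\frac12+\sqrt{\frac{17+3\sqrt{121+96\epsilon}}{8}}=3+\frac{18}{55}\kappa+O(\kappa^2).\tag{24}$$

The recurrence gives $P(4)f(4)=297f(3)$. The admissible solution of (22) is therefore

$$\boxed{\ \Phi=\frac{J^2}{396\,c_T^2r_s^4}\;\frac{F_4(y)-F_\Delta(y)}{f(3)}\ }\tag{25}$$

Indeed, the logarithms (19) cancel in the difference, so step 2 of the Lemma shows that $\Phi$ is smooth at $r_s$. The generalized hypergeometric series converge for $r>r_s$, and $\Phi$ continues smoothly to all $r>0$. If $\Delta$ is an integer $\ge4$, Eq. (25) is understood as a limit, which contains $\ln y$. As $\kappa\to0$ we have $F_4-F_3=-f(3)y^3$, and we recover the potential of Case 1.

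For $\Delta<4$, inserting the leading term of (25) into (23) gives the quadrupolar field

$$g_{tt}\big|_{\ell=2}\simeq-\frac{2c_T^2J^2}{Mr^3}\,\mathcal A\left(\frac{r_s}{r}\right)^{\Delta-3}P_2,\tag{26}$$

$$\mathcal A=\frac{(4\Delta^2-4\Delta+9)(2\Delta+3)(\Delta-1)}{594}\,\frac{f(\Delta)}{f(3)}>0 .$$

Note that $\mathcal A\to1$ as $\kappa\to0$. For $\Delta\ge4$ the field is $O(r^{-4}\ln r)$ or smaller. There are two possibilities:

- If $\kappa>0$, then $\Delta>3$ and $Q=0$ at order $J^2$. This applies to the Babichev-Charmousis BH, for which $\Delta\simeq3+\frac{18}{55}(c_T^2-1)^2$ at weak coupling.
- If $\kappa<0$, then $5/2<\Delta<3$. The field decays more slowly than in Kerr, and no finite $Q$ exists.

The limits $\kappa\to0$ and $r\to\infty$ do not commute. At any fixed radius, the dependence on $\kappa$ is continuous.

Since $\nu\neq0$, the kinetic term $X$ is no longer constant. The spacetime is also not circular. Circularity would require the one-form

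$$\varpi=\frac{V_r\,dr+V_\theta\,d\theta}{N^2-V_rV^r-V_\theta V^\theta}$$

to be closed. At order $J^2$, using (9) and (14),

$$d\varpi=\frac{v\,\big[c_T^{-2}(e+2a)-2p\big]}{(c_T^{-2}-y)^2}\,\partial_\theta P_2\;dr\wedge d\theta ,\tag{27}$$

and (12) gives

$$c_T^{-2}(e+2a)-2p=144\,(w^{-1}-c_T^{-2})\,\Phi+16\,(1-c_T^{-2})\,\Xi .$$

For $\kappa\ne0$, the right-hand side is a nonzero polynomial in $D$ acting on $\Phi$. It cannot vanish, because (25) contains infinitely many distinct powers of $y$. Hence the metric is not Kerr in any coordinates, and the circular Hartle-Thorne ansatz cannot describe it.

### Case 3: $G_{2XX}\ne0$

Under (B) we have $\Psi=O(r^{-3})$ and $\Phi=O(r^{-5})$, so $Q$ is finite. By (23) it is proportional to the coefficient of $y^3$ in $\Psi$. The solution is analytic in $x=1/(\sigma r_s^2)$ near $x=0$, which corresponds to large BHs.

At $x=0$ we have $\Psi=\Psi_0\equiv-j/(12y)$, and (17) gives $\Theta=\Psi_0/33$. The correction of order $x$ satisfies

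$$\big[r(r-r_s)\Psi_1'\big]'-6\Psi_1=\tfrac{18}{11}\epsilon x\,y^2\Psi_0 .$$

The operator on the left maps $y^3$ to $-9y^4$ and $y^4$ to $6y^4-16y^5$. Thus $\Psi_1=-\frac{3}{44}\epsilon x\,(1+\frac32y)\Psi_0$, and

$$Q=-c_T^2\,\frac{J^2}{M}\left[1+\frac{3\kappa^2}{11\,m\,r_s^2}+O(r_s^{-4})\right].\tag{28}$$

The ratio $QM/J^2$ now depends on the mass of the BH.

## IV. Why no further hair?

The scalar field changes the multipolar structure, but it brings no new free parameter at any order.

**Theorem.** *Assume (A) or (B). Equations (5) have a stationary solution, as a formal power series in $J$, with the following properties:*

- *it reduces to (7) at $J=0$;*
- *all of its higher coefficients are admissible;*
- *the axial $\ell=1$ part of $V$ is $[2J/(c_Tr^3)+o(r^{-3})]\,\partial_\varphi$.*

*These properties determine the series up to changes of the spatial coordinates. The solution is axisymmetric and equatorially symmetric.*

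*Proof.* The first order is (20). Suppose that the equations hold through order $k-1$, with admissible, axisymmetric and equatorially symmetric coefficients that contain finitely many harmonics. We construct order $k\geq2$.

1. *Sources.* The order-$k$ equations are the linearized equations, with sources at least quadratic in the lower coefficients. The sources contain finitely many harmonics. By symmetry, the polar ones have even $\ell$ and the axial ones have odd $\ell$.

   The background has $K_{ij}=O(r^{-3/2})$, and admissible perturbations have $\delta K_{ij}=O(r^{-3})$. The nonlinear terms in $\mathcal H$ and $\mathcal E^i{}_j$ are therefore $O(r^{-6})$, except for the terms from $U$, which are $O(r^{-5})$. Since $\mathcal C_i$ is linear in $V$, each of its nonlinear terms contains $\delta h_{ij}$ or $\delta n$ and is $O(r^{-13/2})$. These estimates hold in orthonormal components and with all derivatives. By (A3), the values required of $L_1,\dots,L_6$ lie in $\mathcal F_{5/2}$.

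2. *Polar modes with $\ell\ge2$.* We first find a particular solution of the equations for $L_1,\dots,L_4$ with $\nu=0$. By (11), it is given by

$$3(2D-1)\rho=2I_1+(3-2D)I_2,\qquad 2\lambda\chi=(2D-1)\rho-I_2,$$

   with $e$ and $p$ determined by $L_1$ and $L_3$. All these functions lie in $\mathcal F_{5/2}$. Adding the general solution (12) and imposing (14) leads to $\mathcal L\Phi=s$ with $s\in\mathcal F_{5/2}$. The Lemma gives a unique admissible solution.

3. *The monopole.* We use (A5). The equation for $L_1$ determines $a+w\nu$. The equation for $L_4$ then determines $\nu$ algebraically, because $\kappa w(1+\sigma r^2)\ne0$. Finally, the equation for $L_6$ determines $b\in\mathcal F_{3/2}$. The solution is admissible and unique.

4. *Axial modes.* We use (A4), for which admissibility means $\alpha\in\mathcal F_{7/2}$ and $\omega\in\mathcal F_3$. For $\ell\ge2$, the second equation determines $\alpha-v\omega$ algebraically. The first becomes

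$$D(D+3)\big[(1-y)\omega\big]-\mu\omega=s\in\mathcal F_4 .$$

   We repeat the three steps of the Lemma. At infinity $\omega\sim r^{\ell-1}$ or $r^{-\ell-2}$, and only the latter is admissible. Integrating from $r_s$ with $(1-y)\omega=0$ there gives a one-parameter family of smooth solutions. The decaying homogeneous solution $\sum_{i\ge\ell+2}\omega_iy^i$, with $\omega_{\ell+2}=1$, satisfies

$$\omega_i=\frac{i(i-3)}{i(i-3)-\mu}\,\omega_{i-1}\ge\omega_{i-1},$$

   so it diverges at $r_s$. There is thus exactly one admissible solution.

   For $\ell=1$ we set $\alpha=0$ by a coordinate change. Then $D(D+3)\omega\in\mathcal F_{11/2}$ is prescribed, and there is a unique solution in $\mathcal F_{11/2}$. The only admissible homogeneous solution is $r^{-3}$, whose coefficient is fixed by $J$.

5. *The remaining equations.* We have now imposed $\mathcal C_i=0$ at order $k$. By (6), the order-$k$ residual of $\mathcal E^j{}_i-\mathcal E\delta^j_i$ is divergence-free in flat space.

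   In the polar sector the residual of $\mathcal E^i{}_j$ has the form $\mathrm{diag}(\mathcal E_r,\mathcal E_\Omega,\mathcal E_\Omega)$. The radial part of the identity gives $D\mathcal E_\Omega=\mathcal E_r-\mathcal E_\Omega$. For $\ell=0$ we have already imposed $\mathcal E_\Omega=0$, so $\mathcal E_r=0$. For $\ell\ge2$ the angular part gives $\mathcal E_r=-\mathcal E_\Omega$. Then $r^2\mathcal E_\Omega$ is constant, and it vanishes because it decays. In both cases $\mathcal H=0$ follows from the equation for $L_4$.

   For axial modes with $\ell\ge2$, the identity forces the trace-free angular residual to vanish. For $\ell=1$ it says that $r^2\mathcal E^r{}_A$ is independent of $r$, and this quantity also decays. This completes the induction.

6. *Uniqueness.* Consider two series with the stated properties, without assuming any spatial symmetry. At the first order where they differ, their difference is an admissible homogeneous solution. We put it in the gauges used above. This is an algebraic step for $\ell\neq1$, and it requires one integration from infinity for $\ell=1$. Admissibility is preserved.

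   Steps 2–4 eliminate every component except the polar dipole. There we can also set $c=0$, so that $\chi=-a$ and $\rho=2a$. After removing a factor $D-1$ from $I_1$, Eqs. (11) give

$$(2D+1)a=w\sigma(2D-1)(r^2\nu),\qquad w(2D+1)\nu+(2D+3)a=0 .$$

   The exponents at infinity are $-1/2$ if $\sigma=0$. If $\sigma\neq0$ they are $-3/2$ and $1/2$, for the pair $(a,r^2\nu)$. None is admissible, so $a=\nu=0$. It follows that $e=p=0$ and $(D+2)u=0$, whence $u=b=0$.

   The difference is therefore a coordinate change. Removing it order by order proves uniqueness. ∎

## V. Conclusions

We have extended the first-order analysis of stealth BHs in [7] to all orders in rotation, for the theories (1) under conditions (A) or (B). Once the asymptotic scalar field is fixed, the solution depends only on $M$ and $J$. Its agreement with GR ends at second order, as anticipated in [7]. For the Babichev-Charmousis BH the rotating metric is noncircular, and its quadrupole field is given by (23)–(25) in place of the Kerr $r^{-3}$ law. When $G_{2XX}\neq0$ the usual decay returns, with the modified moment (28).

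These results have three limitations. First, we have not proved that the series in $J$ converges. Second, uniqueness refers to the falloff of Sec. II A. Under (A) the discarded polar modes with $\ell\geq2$ grow or decay more slowly than $1/r$, but under (B) we also discard modes with $\delta h_{ij}\sim r^{-3/2}$. Third, existence does not imply stability. Polar perturbations of stealth BHs generally suffer from gradient instabilities or strong coupling [17,18], so our solutions should be read as statements about the classical field equations.

It would be useful to know whether the anomalous decay survives over a finite range of radii in completions that cure these problems. Other natural extensions are to include $G_3$ and $G_5$, and to treat the de Sitter solutions of [5,6].

## Appendix: Field equations

For a tensor on the slices, a subscript $\Omega$ denotes half its angular trace and TF denotes its trace-free angular part. Let $Y^A{}_B$ be the trace-free Hessian of $Y$ on the unit sphere, which satisfies $\nabla_AY^A{}_B=-\mu Y_B/2$. The linearized curvature of the metric (8) is

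$$\begin{gathered}
r^2R=[2(D+1)\rho-2\lambda\chi]\,Y,\qquad r^2\big(R_\Omega-\tfrac14R\big)=\tfrac12\rho Y,\\
R^r{}_A=-\frac{\chi}{r}Y_A,\qquad (R^A{}_B)^{\rm TF}=-\frac{a}{r^2}Y^A{}_B .
\end{gathered}\tag{A1}$$

With $d=u/y$, we have

$$\begin{gathered}
K^r{}_r=\frac vr\big(\tfrac12+K_1Y\big),\qquad K^r{}_A=vK_3Y_A,\\
K^A{}_B=\frac vr\big[(K_2Y-1)\delta^A_B+d\,Y^A{}_B\big],
\end{gathered}\tag{A2}$$

where

$$K_1=\tfrac12(b-w\nu)-D(a+b),\qquad K_2=w\nu-b-Dc-\tfrac12\lambda d,\qquad K_3=\tfrac12\big(Dd-\tfrac32d-b\big).$$

It follows that $r^2\mathcal T=2y(2K_1+K_2)Y$. Substitution into (5) gives

$$\begin{aligned}
\mathcal C_r&=\frac{v}{r^2}\big[2K_1+K_2-2DK_2+3Dc-\lambda K_3\big]Y=\frac{v}{2r^2}L_1Y,\\
\mathcal C_A&=\frac vr\big[(D+\tfrac32)K_3-K_1-K_2-\tfrac32a-\tfrac12\mu d\big]Y_A=\frac{v}{4r}L_2Y_A,\\
\mathcal E^r{}_A&=-\frac1r\Big\{y\big[(D+\tfrac32)K_3+\tfrac32b\big]+(D-1)\nu+\chi\Big\}Y_A=-\frac{L_3}{2r}Y_A,\\
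r^2(\mathcal E^A{}_B)^{\rm TF}&=-(yDd+\nu+a)\,Y^A{}_B=-L_5Y^A{}_B,\\
r^2\mathcal E_\Omega&=\Big\{y\big[\tfrac32(w\nu-b)-(D+\tfrac32)K_2\big]-(D-\tfrac12\lambda)\nu+\tfrac12\rho\Big\}Y\equiv L_6Y,\\
r^2\mathcal H&=\big[2(D+1)\rho-2\lambda\chi-2wy(2K_1+K_2)+mr^2\nu\big]Y\\
&=(2L_4+4wL_6-wyL_1)\,Y .
\end{aligned}\tag{A3}$$

The last equality uses $y(2K_1+K_2)+2L_6=\frac12yL_1+\rho-2D\nu+\lambda p$.

For axial modes, let $S_A=\varepsilon_A{}^BY_B$ and choose the gauge $\delta h_{AB}=0$, with $\delta h_{rA}=r^2\alpha S_A$ and $V^A=\omega S^A$. The lapse is unperturbed, so the couplings drop out. We find $K^r{}_A=\frac12r^2(\omega-v\alpha)'S_A$ and $R^r{}_A=\frac12\mu\alpha S_A$, which give

$$\mathcal C_A=\tfrac12\big[D(D+3)(\omega-v\alpha)-\mu\omega\big]S_A,\qquad \mathcal E^r{}_A+v\,\mathcal C_A=\tfrac12\mu(\alpha-v\omega)S_A .\tag{A4}$$

For the monopole, $u$ is absent and we choose $c=0$. Then

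$$\begin{aligned}
L_1&=-4D(a+w\nu),\\
L_4+\tfrac12L_1&=2\kappa\big[(a+w\nu)-w(1+\sigma r^2)\nu\big],\\
L_6&=yD(b-w\nu)-D\nu+a .
\end{aligned}\tag{A5}$$
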